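# A fluctuation theory for surfaces of compressible polymer blends

Claude

*Autonomous unpublished manuscript*

**Abstract** – The theory of a binary polymer blend at a wall is carried beyond the self consistent field approximation. A chain reflected by the wall returns into its own volume and expels other chains. The missing neighbor effect is therefore long ranged: at distance $z$ the Flory-Huggins parameter is reduced by the fraction $3/(2\pi\rho b^2z)$, where $\rho$ is the monomer density and $b$ the statistical segment length. For chains of length $N$ at fixed $\chi N$, the enrichment of the minority component at a neutral wall scales as $N^{-1/2}\ln N$ with a universal amplitude. Self consistent field theory gives $N^{-1/2}$ and thus misses the leading term. The complete profile through order $N^{-1/2}$ is reduced to quadratures, for any composition and ratio of chain lengths away from the critical point. Chain end distributions and the surface tension contain similar logarithms. A separate calculation for a compressible melt at an impenetrable wall confirms the missing neighbor amplitude and gives the constant under the logarithm.

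## 1 Introduction

The composition of a polymer blend next to a wall generally differs from that of the bulk. The wall may prefer one kind of monomer. It also attracts chain ends, and hence short chains. Even two species that differ only by their mutual repulsion are not distributed evenly: the minority is drawn to the wall, where it has fewer neighbors.

This missing neighbor effect was observed in Monte Carlo simulations by Rouault et al. [1]. Schmid [2] explained it with a self consistent field (SCF) theory for compressible blends with interactions of finite range. Her numerical solution reproduced the simulated enrichment at $N=32$ without adjustable parameters. Later work produced analytic theories of compressible blends [3] and of the segregation of chain ends and short chains [4,5]. The SCF profile shapes for the latter agree well with simulations [6]. In all these theories the wall acts through a layer of microscopic thickness. At fixed $\chi N$ the resulting enrichment is of order $N^{-1/2}$, with an amplitude that depends on the structure of the layer.

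In the bulk, however, $N^{-1/2}$ is also the order of the fluctuation corrections to SCF theory. These are known from the renormalized one-loop theory [7,8], and are related to the correlation hole [9]. There is thus no reason to expect SCF theory to be exact for segregation, even for very long chains.

Some fluctuation effects near walls have been studied. Reflection enhances the self interaction of a chain [10]. Ultrathin films show logarithmic corrections [11], and the fluctuation free energy of a confined melt produces a long range force between the walls [12]. The work closest to ours is that of Stepanow and Fedorenko [13], who treated *athermal* blends at a reflecting wall to first order in the screened interaction. They found an enrichment of the shorter chains, and a cutoff dependent logarithm for unequal segment lengths. To our knowledge, the corresponding theory of interacting blends has not been given.

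The physical mechanism is simple. At distance $r$ from a given monomer, the density of its own chain is $3/(\pi b^2r)$. Near a wall the chain is reflected [14], so a monomer at distance $z$ sees an additional density $3/(2\pi b^2z)$ of its own chain. The total density is fixed, so the same density of other chains is missing. This suggests

$$
\chi(z)=\chi\Big(1-\frac{8\ell_*}{z}\Big),\qquad \ell_*=\frac{3}{16\pi\rho b^2},
\tag{1}
$$

at distances between the monomer size and the gyration radius. The integral of the deficit grows as $\ln N$.

Here we derive this effect systematically. For a symmetric blend with volume fractions $\Phi_A,\Phi_B$ at a neutral wall, the surface excess of $A$ monomers turns out to be

$$
Z_A^*=\frac{3}{8\pi b^2}\,\frac{\lambda\,(\Phi_B-\Phi_A)}{1-\lambda}\,\big[\ln N+O(1)\big],
\qquad \lambda=2\chi N\Phi_A\Phi_B .
\tag{2}
$$

The leading term depends neither on the compressibility nor on the range of the interactions. We also determine the $O(1)$ term and the full profile. The method is a renormalized loop expansion. The one-loop terms are evaluated exactly, and higher orders are estimated by power counting, as in the bulk theory [8]. No mathematical proof of convergence is claimed.

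The theory is developed in Section 2. Section 3 discusses the segregation, the structure of the profiles and the chain ends, and Section 4 summarizes. The microscopic check is given in the Appendix.

## 2 Fluctuation theory for compressible melts

We consider Gaussian chains of lengths $N_A$ and $N_B$, with a common segment length $b$, confined to $z>0$. We set $k_BT=1$, $D=b^2/6$ and $\Delta=\Phi_B-\Phi_A$. The interaction has the form used in Ref. [2],

$$
{\cal F}={\cal F}_0[\hat\rho]+\frac1\rho\int d\mathbf r\,d\mathbf r'\,
\Big[\chi\,\hat\rho_A(\mathbf r)\,u(\mathbf r-\mathbf r')\,\hat\rho_B(\mathbf r')
+h\,(\hat\rho_A-\hat\rho_B)(\mathbf r)\,u_h(\mathbf r-\mathbf r')\,\hat\rho(\mathbf r')\Big].
\tag{3}
$$

Here $\hat\rho=\hat\rho_A+\hat\rho_B$, the functional ${\cal F}_0$ describes the compressible reference melt, and $u,u_h$ are normalized and short ranged. A neutral wall has $h=0$.

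We take $N\to\infty$ at fixed $N_A/N$, $N_B/N$, $\chi N$ and $hN$, and write $R^2=DN$. The bulk is a stable homogeneous phase, which may lie on the coexistence curve. The largest microscopic length is denoted by $\xi$.

**The surface layer.** For infinitely long, identical chains the density profile is $\rho\,\psi(z)^2$. The function $\psi$ solves $-D\psi''+W\psi=0$ in the self consistent field $W$. It vanishes at the wall and approaches one over the length $\xi$.

Write a solution of the Laplace transformed diffusion equation as $\psi f$, and let $\kappa$ be its decay constant in the bulk. Then $(\psi^2f')'=\kappa^2\psi^2f$, and the solution that is regular at the wall obeys

$$
\psi^2f'(z)=\kappa^2\int_0^z\psi^2f\,dz' .
\tag{4}
$$

For $\kappa\xi\ll1$, iteration gives $f'/f=\kappa^2(z-z_G)[1+O(\kappa^2\xi^2)]$ just outside the layer, where $z_G=\int(1-\psi^2)\,dz$. Hence $f\propto\cosh\kappa(z-z_G)$, up to terms of relative order $(\kappa\xi)^3$. On large scales the layer acts as a mirror, whatever its structure. From now on $z$ is measured from $z_G$.

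The layer is perturbed by $AB$ contacts, by the field $h$ and by chain ends. Each perturbation is of order $1/N$, so first order perturbation theory suffices. Per unit area it gives

$$
F_s=-\rho\,\ell_\chi\,\chi\,\Phi_A(0)\Phi_B(0)-\rho\,\mu_1\Phi_A(0)-\ell_e\,\rho_e(0),
\tag{5}
$$

where $\rho_e$ is the density of chain ends, and all densities are extrapolated to the mirror plane.

In SCF theory the coefficients follow by comparing the energy of the layer with that of the same amount of bulk material. The density of ends is proportional to $\psi$. With $\theta=\psi^2$,

$$
\ell_\chi=\int\theta\,(1-u*\theta)\,dz,\qquad
\mu_1=2h\int\theta\,(1-u_h*\theta)\,dz,\qquad
\ell_e=\int(\psi-\psi^2)\,dz .
\tag{6}
$$

Equations (5) and (6) are the long chain form of the theory of Ref. [2]. The end term is that of Wu et al. [4].

**Fluctuations.** As a functional of the average densities, the one-loop free energy is [8]

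$$
F_1=\tfrac12{\rm Tr}\ln(1+U\Omega).
\tag{7}
$$

Here $U$ is the matrix of pair interactions. The diagonal matrix $\Omega$ contains the intrachain correlations of ideal chains with the given density profiles.

We label a wave vector $\mathbf p$ by $t=Dp^2$, and keep in (7) the modes with $t<t_c$, where $1/N\ll t_c\ll D/\xi^2$. The shorter modes are included in the bulk parameters and in the coefficients of (5), which thereby depend on $t_c$. Define

$$
g(x)=\frac{2(e^{-x}-1+x)}{x^2},\qquad g_1(x)=\frac{1-e^{-x}}{x},\qquad \omega_i(t)=N_i\,g(N_it).
$$

In the uniform state $\Omega_i=\rho\Phi_i\omega_i$. For the retained modes the melt is effectively incompressible: $U_{AA}=v+2h/\rho$, $U_{BB}=v-2h/\rho$ and $U_{AB}=v+\chi/\rho$, with $\rho v\omega_i\gg1$. Hence $\det(1+U\Omega)=\rho vM$, and the screened interaction $G=(U^{-1}+\Omega)^{-1}$ follows as

$$
M=\Phi_A\omega_A+\Phi_B\omega_B-2\chi\Phi_A\Phi_B\,\omega_A\omega_B,\qquad
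G_{AA}=\frac{1-2\chi\Phi_B\omega_B}{\rho M},
\tag{8}
$$

with the analogous expression for $G_{BB}$. The field $h$ drops out.

Reflected chains are equivalent to free chains in fields that are continued evenly to $z<0$. A trace over the half space is therefore a trace over even functions,

$$
{\rm Tr}_{z>0}\,X=\tfrac12{\rm Tr}\,X+\tfrac12{\rm Tr}\,PX,
\tag{9}
$$

where $P$ is the reflection $z\to-z$.

The first term in (9) gives the bulk theory. Grzywacz et al. [8] showed that its cutoff dependence can be absorbed into $\chi$, the segment lengths, and local gradient and end terms. The remainder corrects the bulk response at relative order $N^{-1/2}$. From here on, $\chi$ and $b$ denote the renormalized bulk values.

The second term is the surface contribution. Write $\mathbf p=(\mathbf q,p_z)$. In the uniform state $P$ supplies a factor $2\pi\delta(2p_z)$. Up to a constant independent of composition and chain length, the contribution to the surface tension is thus

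$$
\sigma_1=\frac18\int\frac{d^2q}{(2\pi)^2}\ln\frac{tM}{2}
=\rho\ell_*\int_0^{t_c}dt\,\ln\frac{tM(t)}{2}.
\tag{10}
$$

To obtain the profile we need the variation $\delta F_1=\frac12\sum_i{\rm Tr}\,G_{ii}\,\delta\Omega_i$. In its surface part, the reflection turns $(\mathbf q,p_z)$ into $(\mathbf q,-p_z)$. A density wave with wave number $k$ therefore couples only to $|p_z|=k/2$. With $s=Dk^2$, this means $t\ge s/4$.

The required three point function of a Gaussian chain has two legs with argument $x=N_it$ and one with $y=N_is$. Each ordering of the three monomers along the chain contributes

$$
\int_{\tau_1+\tau_2<1}\!\!d\tau_1d\tau_2\,(1-\tau_1-\tau_2)\,e^{-x_1\tau_1-x_2\tau_2}
=\frac{g(x_2)-g(x_1)}{2(x_1-x_2)},
\tag{11}
$$

where $x_1,x_2$ belong to the two outer monomers. Four orderings involve the pair $(x,y)$ and two involve $(x,x)$. Their sum is

$$
g_3(x,y)=2\,\frac{g(y)-g(x)}{x-y}-g'(x).
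\tag{12}
$$

A field $\delta W_i$ produces $\delta\rho_i=-\rho\Phi_iN_i\,g(y)\,\delta W_i$ and $\delta\Omega_i=-\rho\Phi_iN_i^2\,g_3\,\delta W_i$. It also changes the density of ends by $-2\rho\Phi_i\,g_1(y)\,\delta W_i$. Eliminating the field, we have $\delta\Omega_i=T_i\,\delta\rho_i$ and $\delta\rho_{e,i}=2E_i\,\delta\rho_i$, where

$$
T_i=N_i\,\frac{g_3(N_it,N_is)}{g(N_is)},\qquad E_i=\frac{g_1(N_is)}{N_i\,g(N_is)} .
\tag{13}
$$

Now let $\delta\rho_A=-\delta\rho_B=\rho\,\delta\Phi(z)$, and let $\tilde\Phi(k)=\int_0^\infty\delta\Phi\cos kz\,dz$. The surface part of $\delta F_1$ is

$$
\frac14\int\frac{d^2q\,dp_z}{(2\pi)^3}\,(G_{AA}T_A-G_{BB}T_B)\,2\rho\,\tilde\Phi(2p_z)
=\frac{2\rho}{\pi}\int_0^\infty dk\,\tilde\Phi(k)\;\ell_*\!\int_{s/4}^{t_c}K\,dt ,
$$

with

$$
K(t,s)=\frac{(1-2\chi\Phi_B\omega_B)\,T_A-(1-2\chi\Phi_A\omega_A)\,T_B}{M}.
\tag{14}
$$

We add the variation of (5) and the bulk free energy $(\rho/\pi)\int_0^\infty dk\,\tilde\Phi^2/S$. Minimization gives

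$$
\delta\Phi(z)=\frac2\pi\int_0^\infty dk\,\cos kz\;S(k)\,J(k),\qquad
\frac1S=\frac1{\Phi_A\omega_A(s)}+\frac1{\Phi_B\omega_B(s)}-2\chi ,
\tag{15}
$$

$$
J=\mu_1+\ell_\chi\,\chi\Delta+2\ell_e\,(E_A-E_B)-\ell_*\int_{s/4}^{t_c}K\,dt .
\tag{16}
$$

**Removal of the cutoff.** Using the identity $y\,g(y)/2=1-g_1(y)$, one finds for large $t$

$$
\omega_i=\frac2t\Big[1-\frac1{N_it}+\dots\Big],\qquad
T_i=\frac2t\Big[1+\frac{s/2-E_i}{t}+\dots\Big].
$$

With $1/N_n=\Phi_A/N_A+\Phi_B/N_B$, it follows that

$$
K=-\frac{4\chi\Delta+E_A-E_B}{t}+O(t^{-2}),\qquad
\ln\frac{tM}2=-\frac{4\chi\Phi_A\Phi_B+1/N_n}{t}+O(t^{-2}).
\tag{17}
$$

Both integrals diverge logarithmically. The divergent terms have exactly the dependence on $k$, composition and chain length that is already present in (5) and (16). An analogous shift of a surface coupling occurs in three dimensional critical systems [15]. Since physical quantities cannot depend on $t_c$,

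$$
\ell_\chi=-4\ell_*\ln(n_\chi t_c),\qquad \ell_e=-\tfrac12\ell_*\ln(n_et_c).
\tag{18}
$$

The constants $n_\chi$ and $n_e$ characterize the surface layer. They do not depend on chain length or composition.

Inserting (18) into (16), we obtain our main result. The profile is given by (15), with

$$
\boxed{\;J(k)=\mu_1+4\ell_*\chi\Delta\,\ln\frac N{n_\chi}+\ell_*(E_A-E_B)\ln\frac N{n_e}-\ell_*\,I(s)\;}
\tag{19}
$$

$$
I(s)=\lim_{t_c\to\infty}\Big[\int_{s/4}^{t_c}K\,dt+(4\chi\Delta+E_A-E_B)\ln(Nt_c)\Big].
$$

The product $NI$ is a universal function of $kR$, $\chi N$, $\Phi_A$ and $N_i/N$. In the same way, (5) and (10) give the surface tension

$$
\begin{aligned}
\sigma={}&\sigma_\infty-\rho\mu_1\Phi_A-\rho\ell_*\Big[4\chi\Phi_A\Phi_B\ln\frac N{n_\chi}+\frac1{N_n}\ln\frac N{n_e}\Big]\\
&+\rho\ell_*\lim_{t_c\to\infty}\Big[\int_0^{t_c}\ln\frac{tM}2\,dt+\Big(4\chi\Phi_A\Phi_B+\frac1{N_n}\Big)\ln(Nt_c)\Big].
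\end{aligned}
\tag{20}
$$

At $s=0$ one has $T_i=\omega_i$ and $K=\partial\ln M/\partial\Phi_A$. Hence $\rho J(0)=-\partial\sigma/\partial\Phi_A$, as the Gibbs adsorption equation requires.

**Neglected terms.** There are three kinds.

1. *Higher loops.* With lengths in units of $R$, the action carries the prefactor $\rho R^3/N=R/(32\pi\ell_*)$. Each further loop costs a factor $\ell_*/R$. Powers of the cutoff can compensate this factor, but they multiply local terms and only shift the parameters.
2. *Further surface terms.* For $\chi=h=0$ and $N_A=N_B$, the species are mere labels and the uniform composition is exact. A surface term linear in $\delta\Phi$ must therefore carry a factor $\chi$, $h$ or $1/N$. The terms with one such factor and no derivative are those in (5). Each derivative costs $\xi/R$.
3. *Nonlinear response.* By (15) and (19), $\delta\Phi$ is of order $N^{-1/2}\ln N$, so quadratic terms are of order $1/N$ up to logarithms.

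Up to logarithms, the error is therefore $O(N^{-1})$ in $\delta\Phi$ and $O(N^{-3/2})$ in $\sigma$. Near the critical point, linear response also requires the bulk correlation length to be much smaller than $R^2/\ell$, where $\ell$ is the missing neighbor length defined below.

## 3 Results

### 3.1 Surface segregation

Consider first the symmetric blend, $N_A=N_B=N$, at a neutral wall. Then $M=\omega\,[1-\lambda g(x)]$ and $K=-2\chi\Delta\,T/[1-\lambda g(x)]$, with $\lambda<1$ as defined in (2). With $y=k^2R^2$, the profile becomes

$$
\delta\Phi(z)=\frac{\lambda\Delta}{\pi}\int_0^\infty dk\,\cos kz\;\frac{g(y)\,\ell(y)}{1-\lambda g(y)},
\qquad
\ell(y)=4\ell_*\Big[\ln\frac N{n_\chi}+L(y)\Big],
\tag{21}
$$

$$
L(y)=\lim_{X\to\infty}\Big[\frac1{2g(y)}\int_{y/4}^X\frac{g_3(x,y)}{1-\lambda g(x)}\,dx-\ln X\Big].
\tag{22}
$$

SCF theory gives (21) with the constant $\ell_\chi$ of (6) in place of the missing neighbor length $\ell(y)$. The true enrichment therefore exceeds the SCF value by a factor that diverges as $\ln N$. No short ranged functional ${\cal F}$ with chain length independent parameters can repair this within SCF theory.

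For the surface excess $Z_A^*=\rho\tilde\Phi(0)$ we use $g_3(x,0)=g(x)$ and $\int_0^Xg\,dx\to2(\ln X+\gamma_E-1)$, where $\gamma_E$ is Euler's constant. The result is

$$
Z_A^*=\frac{3}{8\pi b^2}\,\frac{\lambda\Delta}{1-\lambda}
\Big[\ln\frac N{n_\chi}+\gamma_E-1+\frac\lambda2\int_0^\infty\frac{g^2\,dx}{1-\lambda g}\Big],
\tag{23}
$$

which completes (2). The last term is positive. Since $g\simeq1-x/3$ at small $x$, it grows as $-\frac32\ln(1-\lambda)$ towards the spinodal.

For $\lambda\ll1$, which includes coexistence far from the critical point, the surface value has a closed form (see Appendix):

$$
\delta\Phi(0)=\frac{16\,\lambda\Delta}{3\sqrt\pi}\,\frac{\ell_*}{R}
\Big[\ln\frac N{n_\chi}+\gamma_E+\ln\frac{16}9-\frac53\Big].
\tag{24}
$$

The single constant $n_\chi$ thus fixes all profiles of the symmetric blend. For contact interactions and a quadratic equation of state, the Appendix gives it to one-loop order:

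$$
-4\ell_*\ln n_\chi=\frac\xi3+4\ell_*\Big[\ln\frac D{\xi^2}+1-\ln2-\frac83\eta'(-1)\Big].
\tag{25}
$$

Here $\xi$ is the width of the profile $\psi=\tanh(z/\xi)$, and $\eta$ is the Dirichlet eta function, with $\eta'(-1)\approx0.2652$. The term $\xi/3$ is the SCF result. For this model no free parameter is left.

The effect is not small. The bond fluctuation model of Refs. [1,2] has $\rho=1/16$ and $b\approx3.1$ in lattice units, so that $4\ell_*\approx0.40$. Each decade in $N$ adds about $0.9$ lattice spacings to $\ell$. For comparison, a tanh profile matched to the equation of state of Ref. [2] gives $\ell_\chi\approx0.8$ from (6). Agreement with SCF theory at one chain length therefore does not carry over to much longer chains.

Simulations usually involve a film of thickness $H$ between two identical walls. The trace (9) then runs over $p_z=\pi m/H$, and at linear order its first term couples only to the mean composition. The integral (15) becomes a sum, and

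$$
\Phi_A(0)-\Phi_A(H/2)=\frac8H\sum_{m=1,3,5,\dots}S(k_m)\,J(k_m),\qquad k_m=\frac{2\pi m}H .
$$

For unequal chain lengths at a neutral wall, (19) gives

$$
Z_A^*=\rho\,S(0)\,\ell_*\Big[\Big(4\chi\Delta+\frac1{N_A}-\frac1{N_B}\Big)\ln N+O(1/N)\Big].
\tag{26}
$$

In SCF theory, the competition between the energetic and the entropic term is decided by the model dependent ratio $\ell_e/\ell_\chi$. Here it has a universal limit. The excess changes sign at

$$
4\chi\,(\Phi_B-\Phi_A)=\frac1{N_B}-\frac1{N_A},
\tag{27}
$$

with corrections of relative order $1/\ln N$. At the critical composition of the Flory-Huggins theory, $4\chi_c\Delta=2(1/N_B-1/N_A)$. There the wall is enriched in the shorter chains for $\chi<\chi_c/2$, and in the *longer* chains for $\chi_c/2<\chi<\chi_c$.

### 3.2 Structure of the profiles

We return to the symmetric blend. For $x,y\gg1$ one has $g_3/g(y)\simeq2/x+y/x^2$, and (22) gives

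$$
\ell(y)\simeq4\ell_*\Big[\ln\frac4{n_\chi Dk^2}+2\Big].
$$

The term $-8\ell_*\ln k$ is the cosine transform of $8\ell_*/z$. This establishes (1) for $\xi\ll z\ll R$, with the coefficient suggested by the argument in the Introduction.

In the same range $S\simeq2\Phi_A\Phi_B/(Dk^2)$, so that

$$
\frac{d\,\delta\Phi}{dz}\simeq-\frac{16\,\ell_*\,\chi\Delta\,\Phi_A\Phi_B}{D}\,\ln\frac z{z_0},
\qquad z_0=\tfrac12e^{-1-\gamma_E}\sqrt{Dn_\chi}.
\tag{28}
$$

SCF theory gives a constant slope in this range. With fluctuations, the profile flattens towards the wall and is steepest at a finite distance from it.

At large $z$ the profile is controlled by the singularities of the integrand in (21). Define $\xi_c$ by

$$
\lambda\,g(-R^2/\xi_c^2)=1 ,
\tag{29}
$$

which has one positive solution for every $0<\lambda<1$. The representation $g(x)=2\int_0^1(1-\tau)e^{-x\tau}d\tau$ shows that $|g(x)|\le g({\rm Re}\,x)$, and that $g$ decreases along the real axis. Two consequences follow:

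- The only zeros of $1-\lambda g(k^2R^2)$ with $|{\rm Im}\,k|\le1/\xi_c$ are $k=\pm i/\xi_c$.
- In (22), $x$ exceeds $y/4$ by a nonnegative real number. Hence $g(y)L(y)$ is analytic for $|{\rm Im}\,k|<2/\xi_c$.

Shifting the contour gives $\delta\Phi\propto e^{-z/\xi_c}$. At this order, fluctuations change the amplitude of the tail but not its decay length. At coexistence with $\chi N=3.4$ one has $\lambda\approx0.28$ and $\xi_c\approx0.58R$, in agreement with the value $0.6R$ found numerically in Ref. [2].

### 3.3 Chain end distributions and surface tension

For a one component melt, (20) reduces to

$$
\sigma=\sigma_\infty-\frac{3}{16\pi b^2N}\Big[\ln\frac N{n_e}+{\rm const}\Big].
\tag{30}
$$

The leading finite size correction is thus a universal $(\ln N)/N$ term. It dominates the $1/N$ term of SCF theory [4,5].

The distribution of ends is the derivative of the free energy with respect to a potential $V(z)$ that acts on ends, taken at fixed total density. We proceed as in (11)–(13), with one leg attached to an end. The potential changes the intrachain correlation by $\delta\Omega=-2\rho NB\,V$, where

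$$
B(x,y)=2\,\frac{g_1(y)-g_1(x)}{x-y}-\frac{g_1(y)}{g(y)}\,g_3(x,y).
$$

The second term comes from the pressure field that keeps the density fixed.

The local term in (5) contributes $\ell_e[1+e^{-y}-2g_1^2/g]$ to the transform of the relative end density. This equals $2\ell_e\,a(y)$, with $a=1-g_1/g$. Adding the one-loop term, with $G=1/[\rho Ng(x)]$, we find

$$
\int_0^\infty\Big[\frac{N\rho_e(z)}{2\rho}-1\Big]\cos kz\,dz
=2\ell_e\,a(y)-\ell_*\int_{y/4}^{Nt_c}\frac{B(x,y)}{g(x)}\,dx .
\tag{31}
$$

For large $x$ one has $B/g(x)\to-a(y)/x$. The cutoff therefore cancels for every $k$, with the *same* $\ell_e(t_c)$ as in (18). Since a different vertex enters here, this is an independent check of the renormalization. Moreover $B(x,0)=a(0)=0$, so the number of ends is conserved.

For $x,y\gg1$ one has $a\to1/2$ and $B/g(x)\to-1/(2x)$. This gives

$$
\rho_e(z)\simeq\frac{2\rho}N\Big(1+\frac{\ell_*}z\Big),\qquad \xi\ll z\ll R/\ln N .
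\tag{32}
$$

The enrichment of ends thus extends far beyond the surface layer. To leading logarithmic order, the compensating depletion at $z\sim R$ keeps its SCF shape $a(y)$, which is consistent with the simulations of Ref. [6]. Its amplitude, however, is set by $\frac12\ell_*\ln N$ instead of a constant length.

## 4 Summary

We have calculated the segregation of a polymer blend at a wall through order $N^{-1/2}$, including fluctuations. SCF theory accounts for the neighbors that are missing within a microscopic layer. Further neighbors are missing at all distances up to the coil size, because reflected chains deepen their own correlation hole. For long chains this contribution dominates, and its amplitude depends only on $\rho b^2$.

The theory gives the full profile (15), (19), the surface excess (23), a universal criterion (27) for which species is enriched, and the $(\ln N)/N$ law (30) for the surface tension. The logarithms grow slowly, so the constants $n_\chi$ and $n_e$ remain important at practical chain lengths. We have assumed a rigid wall, equal segment lengths and a bulk state outside the critical region.

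The predictions have not been compared with simulations here. A direct test requires only a homopolymer melt: the contact deficit (A1) should be linear in $\ln N$, with slope $3/(4\pi\rho b^2)$.

## Appendix

### Compressible melt at an impenetrable wall

We take $N_A=N_B$, $h=0$, ${\cal F}_0=\frac v2\int\hat\rho^2$ and a contact interaction with bare parameter $\chi_0$. The Dirichlet condition at the wall is kept, and $z$ is measured from the wall.

To first order in $\chi_0$ the chain labels are random. The $AB$ energy density is then $\chi_0\Phi_A\Phi_B\,c/\rho$, where $c(\mathbf r)=\langle\hat\rho^2\rangle-\Omega(\mathbf r,\mathbf r)$ is the density of interchain contacts in the homopolymer melt. Its bulk value $c_b$ defines $\chi=\chi_0c_b/\rho^2$. At fixed pressure the monomer chemical potential shifts by $\chi\Phi_A\Phi_B$. The surface tension therefore changes by $-\rho\chi\Phi_A\Phi_B\,\ell$, with

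$$
\ell=\int_0^\infty dz\,\Big[\frac{\rho(z)}\rho-\frac{c(z)}{c_b}\Big].
\tag{A1}
$$

According to (20), this should equal $4\ell_*[\ln(N/n_\chi)+\gamma_E-1]$. We now evaluate it directly to one-loop order.

We absorb the self energy $v\omega_c/2$ per monomer into the chemical potential $\mu$, where $\omega_c=(2/D)\int d^2q\,(2\pi)^{-2}(2q)^{-1}$. Let $\rho_0=\mu/v$ and $\xi^2=2D/\mu$. For infinite chains the SCF profile is $\rho_0\psi^2$ with $\psi=\tanh(z/\xi)$, and its surface tension is $\sigma_0=2\mu^2\xi/(3v)$.

At lateral wave number $q$ we have $\Omega=(2\rho_0/D)\,\psi L_1^{-1}\psi$ and $\det(1+v\Omega)=\det L_2/\det L_1$. In units where $\xi=1$,

$$
L_1=-\partial_z^2+q^2-2\,{\rm sech}^2z,\qquad
L_2=-\partial_z^2+\kappa^2-6\,{\rm sech}^2z,\qquad \kappa^2=q^2+4 .
$$

The decaying solutions are $e^{-qz}(q+\psi)$ and $e^{-\kappa z}(3\psi^2+3\kappa\psi+\kappa^2-1)$. When they are normalized to the pure exponential at infinity, their values at the wall are $q/(q+1)$ and $(\kappa-1)/(\kappa+2)$. These values equal the determinants relative to the free Dirichlet operators [16]. The free operators themselves contribute the surface terms $-\frac12\ln q$ and $-\frac12\ln\kappa$ to the logarithms of the determinants.

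Including the subtraction of the self energy, the one-loop surface tension is

$$
\sigma_1=\frac1{4\pi\xi^2}\int_0^\infty q\,dq\Big[\ln\frac{(\kappa-1)(q+1)}{(\kappa+2)\,q}-\frac12\ln\frac\kappa q+\frac2q\Big]
=\frac{3+\ln2}{4\pi\xi^2}.
$$

The bulk part of the same determinant gives the pressure $\Pi=\mu^2/(2v)+2/(3\pi\xi^3)$. Differentiating $\Pi$ and $\sigma=\sigma_0+\sigma_1$ with respect to $\mu$ and $v$ yields

$$
\rho=\rho_0+\frac{16\rho\ell_*}\xi,\qquad c_b=\rho_0^2,
$$

$$
\int(\rho(z)-\rho)\,dz=-\rho_0\xi-4\rho\ell_*(3+\ln2),\qquad
\int(c-c_b)\,dz=-\tfrac43\rho_0^2\xi-Y .
$$

Here $Y$ is the surface excess of $\Omega(\mathbf r,\mathbf r)-\omega_c\rho(z)$. Inserting these expressions into (A1),

$$
\ell=\frac\xi3+4\ell_*(1-\ln2)+\frac Y{\rho^2}.
\tag{A2}
$$

Only $Y$ is sensitive to the chain length. The two solutions $e^{\mp qz}(q\pm\psi)$ of $L_1f=0$ give

$$
L_1^{-1}(z,z)-\frac1{2q}=\frac{1-\psi^2-e^{-2qz}(q+\psi)^2}{2q\,(q^2-1)} .
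$$

The moments $m_j=\int_0^\infty\psi^je^{-2qz}dz$ satisfy $m_0=1/(2q)$ and $2q\,m_j=j\,(m_{j-1}-m_{j+1})$ for $j\ge1$. With these relations,

$$
\frac Y{\rho^2}=16\ell_*\int dq\,A(q),\qquad A(q)=\frac1{3q(q+1)}+\frac{m_2}3 .
$$

For small $q$, $A\to1/(2q)$. The logarithm and its coefficient thus appear without any use of the mirror construction.

We split the integral at $q_0$, where $1/R\ll q_0\ll1/\xi$. The Mellin transform $\int z^\alpha\,d(\psi^2)=2^{2-\alpha}\Gamma(1+\alpha)\,\eta(\alpha-1)$, differentiated at $\alpha=0$, gives

$$
\int_{q_0}^\infty A\,dq=-\tfrac12\ln(q_0\xi)-\tfrac23\eta'(-1).
$$

For $q<q_0$ the finite chain length matters, but (4) applies. These modes contribute to $Y$ the amount

$$
\frac14\int_{q<q_0}\frac{d^2q}{(2\pi)^2}\,\rho N\,g(q^2R^2)=4\rho^2\ell_*\big[\ln(q_0^2R^2)+\gamma_E-1\big].
$$

In the sum $q_0$ cancels, and

$$
\ell=\frac\xi3+4\ell_*\Big[\ln\frac{R^2}{\xi^2}+\gamma_E-\ln2-\frac83\eta'(-1)\Big].
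\tag{A3}
$$

This has the predicted form and implies (25).

### Derivation of equation (24)

At $\lambda=0$, we insert (11) into (22) and integrate over $x$. In the limit $\epsilon\to0$,

$$
g(y)L(y)=2\int_{\tau_1>\epsilon}\!d\tau_1d\tau_2\,\frac{1-\tau_1-\tau_2}{\tau_1}\,e^{-y(\tau_2+\tau_1/4)}
+g(y)(\gamma_E+\ln\epsilon)+\tfrac12\,g(y/4).
$$

Set $y=w^2$ and integrate over $w>0$, using $\int_0^\infty g(w^2)\,dw=4\sqrt\pi/3$. In the first term substitute $\tau_1=\tau\nu$ and $\tau_2=\tau(1-\nu)$. It becomes

$$
\sqrt\pi\int_0^1d\tau\,\frac{1-\tau}{\sqrt\tau}\int_{\epsilon/\tau}^1\frac{d\nu}{\nu\sqrt{1-3\nu/4}}
\;\longrightarrow\;\frac{4\sqrt\pi}3\Big[\ln\frac{16}{9\epsilon}-\frac83\Big].
$$

The other two terms give $\frac{4\sqrt\pi}3(\gamma_E+\ln\epsilon+1)$. The sum is $\frac{4\sqrt\pi}3[\gamma_E+\ln\frac{16}9-\frac53]$, and (21) then yields (24).
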